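\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\free}{\textit{free}}

\begin{document}

\title[From DW partition functions to KP]
{A short route from domain wall partition functions to KP}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Foda, Wheeler and Zuparic showed that the domain wall partition function
of the six vertex model is a restriction of a KP $\tau$ function, and
gave an explicit free fermion expression for it. We prove their theorem
directly from Korepin's conditions. The exponentials in the fermionic
expression are never expanded, and Cramer's rule takes the place of the
Pl\"ucker relations.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

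In \cite{korepin}, Korepin characterized the domain wall partition
function $Z_N$ by four conditions. In \cite{izergin}, Izergin solved them
by a determinant, which Lascoux brought to a polynomial form in
\cite{lascoux}. In \cite{fwz}, Foda, Wheeler and Zuparic deduced that
$Z_N$ is, up to normalization, a KP $\tau$ function
$\langle 0|e^{H(\bt)}e^{X_0}\cdots e^{X_{N-2}}|0\rangle$ evaluated at power
sums, with explicit fermion bilinears $X_a$. They expand the exponentials
and identify the coefficient of each partition by an induction on
Pl\"ucker relations. In \cite{takasaki}, Takasaki obtained the KP
property, without the fermionic expression, from Izergin's determinant and
Sato's theory. In \cite{wheeler}, Wheeler obtained the fermionic expression
from the general solution of the fermionic bilinear identity.

In this note we give a shorter proof of the whole result. A column
operation shows that Lascoux's polynomials solve Korepin's recursion. We
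then let the exponentials act on single fermions, where they become
matrices, and Cramer's rule shows that $e^{X_0}\cdots e^{X_{N-2}}$ produces
the column echelon form of Lascoux's matrix. Apart from linear algebra, we
quote only Korepin's conditions, the Jacobi--Trudi formula, and the
fermionic definition of a $\tau$ function.

In section {\bf \ref{model}}, we fix the weights and state Korepin's
conditions. In section {\bf \ref{determinant}}, we write $Z_N$ as a
restriction of a determinant $\tau_N$ in the KP times. In section
{\bf \ref{fermions}}, we state the theorem of \cite{fwz} and complete its
proof. Section {\bf \ref{discussion}} compares the argument with earlier
ones.

\section{The domain wall partition function}
\label{model}

\subsection{The lattice}
Take $N$ horizontal lines with rapidities $x_1,\dots,x_N$ from top to
bottom, and $N$ vertical lines with rapidities $y_1,\dots,y_N$ from left
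to right. A configuration puts an arrow on every edge, so that exactly two
arrows enter each vertex. The external arrows are incoming on horizontal
lines and outgoing on vertical lines. A vertex has type $c$ if its two
horizontal arrows are opposite. Otherwise it has type $a$ if its arrows
point right and up, or left and down, and type $b$ in the two remaining
cases.

\subsection{The weights}
Let $\mu$ be the crossing parameter, and put $u_i=e^{2x_i}$,
$v_j=e^{2y_j}$, $q=e^{-2\mu}$. We multiply the usual weights
$\sinh(y_j-x_i+\mu)$, $\sinh(y_j-x_i)$, $\sinh\mu$ by the common factor
$-2e^{x_i+y_j-\mu}$, which gives
\[
w^a_{ij}=qu_i-v_j,\qquad
w^b_{ij}=q^{1/2}(u_i-v_j),\qquad
w^c_{ij}=(q-1)u_i^{1/2}v_j^{1/2}.
\]
This is the normalization in which the determinant formulas of \cite{fwz}
hold. The partition function $Z_N(\bu,\bv)$ is the sum over configurations
of the product of the vertex weights. We write
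\[
Z_N=c_NK_N,\qquad c_N=(q-1)^N\prod_{i=1}^N u_i^{1/2}v_i^{1/2}.
\]

\subsection{Korepin's conditions}
The function $K_N$ has the following properties \cite{korepin,kbi}.
\begin{enumerate}
\item[\bf 1.] It is symmetric in $v_1,\dots,v_N$.
\item[\bf 2.] It is a polynomial of degree at most $N-1$ in $u_1$.
\item[\bf 3.] With $K_{N-1}$ taken in the variables
$u_2,\dots,u_N,v_2,\dots,v_N$,
\[
K_N\big|_{v_1=qu_1}
=q^{N-1}\prod_{i=2}^N(u_i-v_1)\prod_{j=2}^N(u_1-v_j)\;K_{N-1}.
\]
\item[\bf 4.] $K_1=1$.
\end{enumerate}
The first comes from the Yang--Baxter equation. The second holds because
the top row contains exactly one vertex of type $c$. In the third,
$w^a_{11}=0$ forces the top left vertex to have type $c$, and the rest of
its row and column to have type $b$. For generic parameters, conditions
{\bf 1} and {\bf 3} give $K_N$ at the $N$ points $u_1=v_j/q$, so the four
conditions determine $K_N$ by induction.

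\section{$Z_N$ is a restriction of a determinant in the KP times}
\label{determinant}

\subsection{Lascoux's matrix}
Let $P(z)=\prod_{j=1}^N(z-v_j)$, and for $1\le k\le N$ define
\begin{equation}
f_k(z)=\frac{z^{k-1}P(qz)-(qz)^{k-1}P(z)}{(q-1)z}
=\sum_{j=1}^{2N-1}\beta_{jk}\,z^{j-1}.
\label{f}
\end{equation}
The numerator vanishes at $z=0$ and at $q=1$, so $f_k$ is a polynomial in
$z$, $q$ and $\bv$. In terms of elementary symmetric functions,
\[
\beta_{jk}=\frac{q^{j-k+1}-q^{k-1}}{q-1}\,e_{N-j+k-1}(-\bv),
\]
so $\beta$ is the $(2N-1)\times N$ matrix of Lascoux used in \cite{fwz}.

\subsection{Solving Korepin's conditions}
\label{solving}
We claim that
\begin{equation}
K_N=\frac{\det\,[f_k(u_i)]_{i,k=1}^N}{\Delta(\bu)},
\qquad
\Delta(\bu)=\prod_{i<j}(u_j-u_i).
\label{alternant}
\end{equation}
The right hand side depends on $\bv$ only through $P$. It is a polynomial
of degree at most $(2N-2)-(N-1)$ in $u_1$, and it equals $1$ when $N=1$.
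Only condition {\bf 3} remains to be checked.

Let $\tilde P$ and $\tilde f_k$ be the polynomials built from
$v_2,\dots,v_N$. Substituting $P(z)=(z-v_1)\tilde P(z)$ in (\ref{f}) gives
\[
f_k(z)-v_1f_{k-1}(z)=(z-v_1)(qz-v_1)\,\tilde f_{k-1}(z),
\qquad 2\le k\le N.
\]
For $k=N,\dots,2$, subtract $v_1$ times column $k-1$ from column $k$, and
then set $v_1=qu_1$. The entries in the columns $k\ge2$ become
$q(u_i-v_1)(u_i-u_1)\tilde f_{k-1}(u_i)$. They vanish in the first row,
whose remaining entry is $f_1(u_1)=\tilde P(u_1)$. Hence
\[
\det\,[f_k(u_i)]_{i,k=1}^N
=\tilde P(u_1)\prod_{i=2}^N q(u_i-v_1)(u_i-u_1)\cdot
\det\,[\tilde f_{k-1}(u_i)]_{i,k=2}^N .
\]
Dividing by $\Delta(\bu)$ gives condition {\bf 3}. This proves
(\ref{alternant}) for generic parameters. Thus $K_N$ is a polynomial, and
$Z_N=c_NK_N$ holds for all parameters by continuity.

\subsection{Partitions and minors}
Let $\bt=(t_1,t_2,\dots)$ be independent variables. Define $p_n(\bt)$ by
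$\sum_n p_n(\bt)z^n=\exp\sum_{m\ge1}t_mz^m$, so that $p_n=0$ for $n<0$, and
let $\alpha$ be the $N\times(2N-1)$ matrix with entries
$\alpha_{ij}=p_{j-i}(\bt)$. The partitions $\lambda\subseteq[(N-1)^N]$
label the $N$-element subsets
\[
J_\lambda=\{\lambda_N+1<\lambda_{N-1}+2<\dots<\lambda_1+N\}
\]
of $\{1,\dots,2N-1\}$. Let $c_\lambda(\bv)$ be the minor of $\beta$ on the
rows $J_\lambda$. The minor of $\alpha$ on the columns $J_\lambda$, after
reversing its rows and columns and transposing, is the character
polynomial\footnote{In \cite{fwz} it is written in the equivalent
Giambelli form $\det[h_{m_i,n_j}]_{i,j=1}^r$, where $m_i,n_i$ are the
Frobenius coordinates of $\lambda$ and
$h_{m,n}=(-1)^n\sum_{k=0}^np_{k+m+1}(\bt)p_{n-k}(-\bt)$. To compare the
two, multiply $\alpha$ on the left by the unitriangular matrix
$[p_{j-i}(-\bt)]_{i,j=1}^N$. The first $N$ columns become the identity, and
entry $(N-n,N+1+m)$ becomes $(-1)^nh_{m,n}$. The set $J_\lambda$ is
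$\{1,\dots,N\}$ with the $N-n_i$ removed and the $N+1+m_i$ added, so
expanding the minor along its unit columns gives Giambelli's form.}
$\chi_\lambda(\bt)=\det[p_{\lambda_i-i+j}(\bt)]_{i,j=1}^N$.

\subsection{Free times}
By the Cauchy--Binet identity,
\begin{equation}
\tau_N(\bt,\bv):=\det(\alpha\beta)
=\sum_{\lambda\subseteq[(N-1)^N]}c_\lambda(\bv)\,\chi_\lambda(\bt).
\label{tau}
\end{equation}
The function called $Z_N^{\free}$ in \cite{fwz} is therefore $c_N\tau_N$,
with $c_N$ treated as an overall constant.

\subsection{Restricted times}
\label{restricted}
Put $t_n=\frac1n\sum_{i=1}^Nu_i^n$. Then $p_n(\bt)$ is the complete
symmetric function $h_n(\bu)$, and the Jacobi--Trudi formula
\cite[I.3]{macdonald} reads
\[
\chi_\lambda(\bt)
=\det\,[u_i^{j-1}]_{1\le i\le N,\ j\in J_\lambda}\big/\Delta(\bu).
\]
Since $f_k(u_i)=\sum_ju_i^{j-1}\beta_{jk}$, the sum in (\ref{tau}) is now
the Cauchy--Binet expansion of (\ref{alternant}). Hence $Z_N^{\free}$
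restricts to $Z_N$.

\section{Fermionic expression for the determinant}
\label{fermions}

\subsection{Charged fermions}
The operators $\psi_n,\psi_n^*$, $n\in\Z$, satisfy
\[
[\psi_m,\psi_n]_+=[\psi^*_m,\psi^*_n]_+=0,\qquad
[\psi_m,\psi^*_n]_+=\delta_{mn}.
\]
The vacuum states satisfy $\langle0|0\rangle=1$ and
\[
\psi_m|0\rangle=\psi^*_n|0\rangle=0,\qquad
\langle0|\psi^*_m=\langle0|\psi_n=0,\qquad m<0\le n.
\]

\subsection{KP $\tau$ functions}
Let $H(\bt)=\sum_{m\ge1}t_mH_m$, where
$H_m=\sum_{n\in\Z}\psi_n\psi^*_{n+m}$. As in \cite{mjd,fwz}, KP $\tau$
functions are the expectation values $\langle0|e^{H(\bt)}g|0\rangle$, where
$g$ is a product of exponentials of linear combinations of the
$\psi_m\psi_n^*$. All our linear combinations will be finite. We also admit
the zero function, the trivial solution of the bilinear KP equations.

\subsection{The theorem}
Let $\phi$ be the empty partition. When $c_\phi\neq0$, set
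$d_\lambda=c_\lambda/c_\phi$ and
\begin{gather*}
X_a=\sum_{b=1}^N(-1)^b\,d_{[a+1,1^{b-1}]}\,\psi^*_{-b}\psi_a,
\qquad 0\le a\le N-2,\\
F_N^{\free}(\bt,\bv)
=\langle0|e^{H(\bt)}e^{X_0}e^{X_1}\cdots e^{X_{N-2}}|0\rangle .
\end{gather*}

\begin{theorem}[Foda, Wheeler and Zuparic \cite{fwz}]
For all $N\ge1$, $q$ and $\bv$, the polynomial $\tau_N$ is a KP $\tau$
function, and $Z_N^{\free}=c_N\tau_N$ equals $Z_N(\bu,\bv)$ at
$t_n=\frac1n\sum_iu_i^n$. Whenever $F_N^{\free}$ is defined,
\begin{equation}
c_N\,c_\phi(\bv)\,F_N^{\free}(\bt,\bv)=Z_N^{\free}(\bt,\bv)
\label{main}
\end{equation}
identically in the independent variables $\bt$.
\end{theorem}

\subsection{Example: $N=3$}
Bringing $\beta$ to column echelon form, we obtain
\[
\begin{pmatrix}
1&0&0\\ 0&1&0\\ 0&0&1\\
d_{[1,1,1]}&-d_{[1,1]}&d_{[1]}\\
d_{[2,1,1]}&-d_{[2,1]}&d_{[2]}
\end{pmatrix}.
\]
The last two rows are the coefficients in
\begin{align*}
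X_0&=\psi_0\,(d_{[1,1,1]}\psi^*_{-3}-d_{[1,1]}\psi^*_{-2}+d_{[1]}\psi^*_{-1}),\\
X_1&=\psi_1\,(d_{[2,1,1]}\psi^*_{-3}-d_{[2,1]}\psi^*_{-2}+d_{[2]}\psi^*_{-1}).
\end{align*}
So the three columns are the conjugates of $\psi_{-3},\psi_{-2},\psi_{-1}$
by $e^{X_0}e^{X_1}$, written in the basis $\psi_{-3},\dots,\psi_1$.

\subsection{Plan of proof}
The restriction was proved in {\bf \ref{restricted}}. We show next that the
expectation value of an exponential is $\det(\alpha A)$, where $A$ is the
matrix of conjugates, as in the example. We then take $A=\beta$ to get the
KP property, and take $A$ to be the echelon form of $\beta$ to get
(\ref{main}).

\subsection{Remark on notation}
To match the rows of $\beta$, we shift indices and write
$\theta_j=\psi_{j-N-1}$ and $\theta_j^*=\psi^*_{j-N-1}$ for $j\in\Z$. For a
square matrix $Y$ of size $2N-1$, let
$\widehat Y=\sum_{j,k=1}^{2N-1}Y_{jk}\theta_j\theta_k^*$.

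\subsection{An expectation value as a determinant}

\begin{lemma}
If $A$ consists of the first $N$ columns of $e^Y$, then
\[
\langle0|e^{H(\bt)}e^{\widehat Y}|0\rangle=\det(\alpha A).
\]
\end{lemma}

\begin{proof}
The state $|\Omega\rangle=\theta_1^*\cdots\theta_N^*|0\rangle$ satisfies
\[
\theta_j|\Omega\rangle=0\quad(j\le0),\qquad
\theta_j^*|\Omega\rangle=0\quad(j\ge1),\qquad
\theta_N\cdots\theta_1|\Omega\rangle=|0\rangle .
\]
It is annihilated by $\widehat Y$. It is also annihilated by each term
$\theta_j\theta^*_{j+m}=-\theta^*_{j+m}\theta_j$ of $H_m$, because $j\le0$
or $j+m\ge1$. So $G=e^{H(\bt)}e^{\widehat Y}$ fixes $|\Omega\rangle$, and
\begin{equation}
\langle0|G|0\rangle
=\langle0|(G\theta_NG^{-1})\cdots(G\theta_1G^{-1})|\Omega\rangle .
\label{product}
\end{equation}
Exponentiating $[\widehat Y,\theta_k]=\sum_jY_{jk}\theta_j$ and
$[H_m,\theta_j]=\theta_{j-m}$ gives
\[
G\theta_kG^{-1}=\sum_{i\in\Z}\sum_{j=1}^{2N-1}p_{j-i}(\bt)A_{jk}\,\theta_i,
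\qquad 1\le k\le N .
\]
The $\theta_i$ anticommute, those with $i\le0$ annihilate $|\Omega\rangle$,
and those with $i>N$ annihilate $\langle0|$. In (\ref{product}) we may
therefore replace $G\theta_kG^{-1}$ by
$\sum_{i=1}^N(\alpha A)_{ik}\theta_i$. The product of these $N$ sums is
$\det(\alpha A)\,\theta_N\cdots\theta_1$, and
$\langle0|\theta_N\cdots\theta_1|\Omega\rangle=1$.
\end{proof}

\subsection{$\tau_N$ is a KP $\tau$ function}
\label{kp}
If $\tau_N\ne0$, then $\beta$ has rank $N$, so it forms the first $N$
columns of an invertible complex matrix. Every such matrix is an
exponential $e^Y$, and the lemma gives
$\tau_N=\langle0|e^{H(\bt)}e^{\widehat Y}|0\rangle$.

\subsection{Proof of Equation (\ref{main})}
\label{cramer}
Let $B$ consist of the first $N$ rows of $\beta$, so that
$\det B=c_\phi\neq0$, and put
\[
A=\beta B^{-1}=\begin{pmatrix}I\\ C\end{pmatrix},
\qquad
Y=\begin{pmatrix}0&0\\ C&0\end{pmatrix}.
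\]
Since $Y^2=0$, the first $N$ columns of $e^Y$ form $A$.

Let $j=N+1+a$ and $k=N+1-b$. By Cramer's rule, $c_\phi A_{jk}$ is the
determinant of $B$ with its row $k$ replaced by row $j$ of $\beta$. Moving
this row to the bottom takes $b-1$ transpositions, and leaves the rows
$J_{[a+1,1^{b-1}]}$ of $\beta$ in increasing order. Therefore
\[
A_{jk}=(-1)^{b-1}d_{[a+1,1^{b-1}]},
\qquad\text{that is,}\qquad
X_a=\sum_{k=1}^NA_{jk}\,\theta_j\theta_k^* .
\]
Hence $X_0+\dots+X_{N-2}=\widehat Y$. The $X_a$ commute, since all the
fermions in them anticommute. By the lemma,
\[
F_N^{\free}=\langle0|e^{H(\bt)}e^{\widehat Y}|0\rangle
=\det(\alpha\beta B^{-1})=\tau_N/c_\phi .
\]
This is (\ref{main}), and the theorem is proved. \qed

\section{Discussion}
\label{discussion}

The proofs of (\ref{main}) in \cite{fwz} and \cite[Chapter 5]{wheeler}
start from the formulas of Izergin and Lascoux, and work with the
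components of a Fock vector in the basis of partitions. The first
constructs a Pl\"ucker relation for each component. The second uses three
general results: minors satisfy the Pl\"ucker relations, these are
equivalent to the fermionic bilinear identity, and the solutions of that
identity lie in the orbit of the vacuum. The induction in \cite{fwz} can
also be replaced by the Giambelli identity for Pl\"ucker coordinates
\cite{eh}, but one must still expand the exponentials, reorder the
fermions, and apply the boson--fermion correspondence to each monomial. In
the proof above, none of these steps occurs. The only minors of $\beta$
that we examine are those in the definition of $X_a$, and one lemma gives
both the KP property and (\ref{main}).

The tools themselves are known. The lemma is a finite case of the
determinant formula for $\tau$ functions of Sato and of Segal and Wilson
\cite{sw}, and conjugating fermions over a shifted vacuum is a standard
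device \cite{mjd,az}. The state $|\Omega\rangle$ is applied to $Z_N$ in
\cite{wheeler}. The entries of $C$ are the affine coordinates on the big
cell of the Grassmannian, whose relation to hooks is explained by Enolski
and Harnad \cite{eh}. Takasaki \cite{takasaki} read Izergin's determinant
as an alternant of polynomials divided by $\Delta(\bu)$. Equation
(\ref{alternant}) is equivalent to Lascoux's formula, and is a form of the
trigonometric version, due to Foda and Wheeler \cite{fw}, of Kostov's
determinant \cite{kostov}. Minin, Pronko and Tarasov \cite{mpt} derived
such determinants for an arbitrary basis of polynomials, from a different
characterization of $Z_N$. The column operation in {\bf \ref{solving}} is a
change of basis of their kind.

Finally, although the proof does not need it, (\ref{f}) shows exactly when
$F_N^{\free}$ is defined. Extend (\ref{f}) to $k=N+1$ and write
$P(z)=\sum_{k=0}^NP_kz^k$. Then $\sum_kP_kf_{k+1}=0$, so $(-1)^NP_0c_\phi$ is
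the determinant of the coefficients of $1,z,\dots,z^{N-1}$ in
$f_2,\dots,f_{N+1}$. This determinant is triangular, because
$f_{k+1}=-(1+q+\dots+q^{k-1})P_0z^{k-1}+O(z^k)$ for $k\geq1$. Hence
\[
c_\phi=(v_1\cdots v_N)^{N-1}\prod_{k=1}^N(1+q+\dots+q^{k-1}).
\]
This $q$-factorial is familiar from the large rapidity asymptotics of $Z_N$
\cite{galleas}. As the $v_j$ are non-zero, $c_\phi$ vanishes precisely when
$q$ is a root of unity of order $2,\dots,N$, for instance at the free
fermion point $q=-1$ when $N\ge2$. The expectation value in {\bf \ref{kp}}
remains valid at these points.

\end{document}
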